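\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equivariant Gromov-Witten invariants as multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anderson and Chen that equivariant Gromov-Witten invariants of $G/P$ are Graham-positive. Each invariant is the class of an effective cycle in a vector space whose weights are positive roots.
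\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a connected complex reductive group, with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subseteq P$, and put $X=G/P$. The weights of $T$ on the unipotent radical $U$ of $B$ are the positive roots, and $\alpha_1,\ldots,\alpha_n$ denote the simple ones. Write $B^-$ for the Borel subgroup opposite to $B$, and $W^P$ for the set of minimal length coset representatives in the Weyl group. Each $w\in W^P$ determines a \emph{Schubert variety} $X(w)=\overline{BwP/P}$ and an \emph{opposite Schubert variety} $Y(w)=\overline{B^-wP/P}$, with equivariant classes $x(w)$ and $y(w)$ in $H_T^*X$.

Graham \cite{graham} showed that the structure constants of $H_T^*X$ in the basis $\{y(w)\}$ belong to $\NN[\alpha_1,\ldots,\alpha_n]$. These constants are the three-point, degree zero case of the following invariants \cite{kim}. For an effective class $\dd\in H_2(X,\ZZ)$, let $\Mbar=\Mbar_{0,r+1}(X,\dd)$ be the space of stable maps, with evaluations $\ev_i\colon\Mbar\to X$ and structure map $\pi\colon\Mbar\to\pt$.

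\begin{definition}
Classes $\sigma_1,\ldots,\sigma_{r+1}\in H_T^*X$ have \define{equivariant Gromov-Witten invariant}
\[
  I^T_\dd(\sigma_1\cdots\sigma_{r+1})=\pi^T_*(\ev_1^*\sigma_1\cdots\ev_{r+1}^*\sigma_{r+1})\in H_T^*(\pt).
\]
\end{definition}

Mihalcea \cite{mihalcea} extended Graham's result to all degrees when $r=2$, and Anderson and Chen allowed any number of marked points:

\begin{theorem}[\cite{ac}]\label{t:main}
For all $\dd$ and all $v_1,\ldots,v_r,w\in W^P$,
\[
  I^T_\dd(y(v_1)\cdots y(v_r)\cdot x(w))\in\NN[\alpha_1,\ldots,\alpha_n].
\]
\end{theorem}

The purpose of this note is to give a simpler proof. Consider the locus $D$ of those $(u_1,\ldots,u_r)\in U^r$ for which some stable map in $\Mbar$ sends its marked points into $u_1^{-1}Y(v_1),\ldots,u_r^{-1}Y(v_r),X(w)$. We show in \S\ref{s:incidence} that the invariant is a nonnegative integer multiple of the equivariant class, or \emph{multidegree}, of $D$ in $U^r$. As a $T$-variety, $U^r$ is a vector space whose weights are positive roots, so positivity follows by slicing $D$ with coordinate hyperplanes.

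Two other routes to Theorem~\ref{t:main} are known. The proof in \cite{ac}, following \cite{anderson,agm}, treats one coefficient at a time. It constructs a group acting on an approximation to the Borel mixing space, and applies a transversality theorem for non-transitive actions together with the Cohen-Macaulay property of Schubert varieties and of $\Mbar$. (The recent three-point positivity theorems in equivariant quantum $K$-theory \cite{bcmp,yang} also use transversality on mixing spaces.) The other route is Mihalcea's, whose extension to $r>2$ is suggested in \cite{ac}. It rests on Graham's theorem about invariant cycles, proved by degenerating a cycle repeatedly along a normal series of a unipotent group. One then identifies the limits as products of Schubert varieties and applies the duality of the two Schubert bases. The argument below needs no general translates, no degeneration to Schubert varieties, no duality of bases, and no information about singularities. It uses only that $Y(v_i)$ is $B^-$-stable and $X(w)$ is $T$-stable.

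The ingredients have earlier sources. Positivity of multidegrees (Lemma~\ref{l:mdeg}) is classical; see \cite{joseph} and \cite[Chapter~8]{ms}. The family of all translates in \S\ref{s:action} is a variant of the one Kleiman used in \cite{kleiman}, and translation by $U$ is the source of the positive roots in \cite{graham,anderson,agm,ac} as well. The closest precedent we know is \cite[Appendix~B.1.8]{pm}, where effective cycles and multidegrees on $U$ are used to refine Graham's theorem for $GL_n/B$. We therefore do not claim the idea of deducing Graham-positivity from multidegrees on $U$. That result concerns the case $\dd=0$, $r=2$ in type $A$; the contribution here is a direct formula, Theorem~\ref{t:formula}, for every $G/P$, $\dd$ and $r$.

\section{Setup}\label{s:setup}

Varieties are reduced and irreducible, and subvarieties are closed. The torus $T$ acts on $G$, $B^-$ and $U$ by conjugation, and diagonally on products. Let $\CC_\beta$ be the line on which $T$ acts by the character $\beta$. We use three textbook facts about $G$ \cite[Chapter~8]{springer}: the $T$-variety $U$ is isomorphic to $\bigoplus_{\beta>0}\CC_\beta$, the sum being over positive roots; multiplication $B^-\times U\to G$ is an open embedding; and $G\to G/P$ has sections locally in the Zariski topology.

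\subsection{Equivariant cohomology}\label{ss:eq}

A character $\beta$ is identified with $c_1^T(\CC_\beta)\in H_T^2(\pt)$. A $T$-stable subvariety $Z$ of a nonsingular $T$-variety $N$ has a class $[Z]^T\in H_T^*N$.

If $M$ is a projective $T$-variety, possibly singular, the projection $p\colon N\times M\to N$ has a pushforward $p_*\colon H_T^*(N\times M)\to H_T^*N$. One caps with the fundamental class, pushes forward in equivariant Borel-Moore homology, and identifies homology with cohomology on $N$. When $N$ is a point, this is $\pi^T_*$. The usual rules for base change, flat pullback and proper pushforward of cycles (\cite[Chapters~1, 6, 8 and~19]{fulton}, \cite[\S2]{eg}) take the following form.

\begin{enumerate}
\item[(a)] For a fixed point $e\in N$ and any class $\sigma$, we have $(p_*\sigma)|_e=\pi^T_*(\sigma|_{\{e\}\times M})$.

\smallskip

\item[(b)] Let $q$ be a flat equivariant map from $N\times M$ to a nonsingular $T$-variety, and let $S$ be a $T$-stable subvariety of the target. If $q^{-1}S$ is empty, then $q^*[S]^T=0$. If the scheme $q^{-1}S$ is a variety, then
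\[
  p_*q^*[S]^T=m\,[p(q^{-1}S)]^T,
\]
where $m$ is the degree of $q^{-1}S$ over its image.
\end{enumerate}
Here and below, the degree of a map with positive-dimensional general fiber is $0$.

When $A$ is a representation of $T$, restriction to the origin identifies $H_T^*A$ with $H_T^*(\pt)$. The class of a $T$-stable subvariety of $A$ is then a polynomial, called its \define{multidegree}.

\begin{lemma}\label{l:mdeg}
The multidegree of a $T$-stable subvariety $D\subseteq A=\CC_{\beta_1}\oplus\cdots\oplus\CC_{\beta_k}$ is a nonnegative integer combination of the products $\prod_{j\in J}\beta_j$, for $J\subseteq\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
For $k=0$ the multidegree is $1$. For $k>0$, write $A=H\oplus\CC_{\beta_k}$ and restrict $[D]^T$ to the hyperplane $H$; this does not change the polynomial. If $D\subseteq H$, the self-intersection formula gives $\beta_k$ times the class of $D$ in $H$. Otherwise we get the class in $H$ of the effective divisor $D\cap H$ on $D$. This is a sum, with positive multiplicities, of the classes of its components (if any), and these are $T$-stable because $T$ is connected. In both cases, induction on $k$ finishes the proof.
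\end{proof}

\subsection{Stable maps}\label{ss:maps}

We assume $\dd\neq0$ or $r\geq2$, since otherwise $\Mbar$ is empty. The coarse moduli space $\Mbar$ is projective \cite{fp} and irreducible \cite{thomsen}. Composing a stable map with a translation of $X$ defines an action of $G$ on $\Mbar$, for which every $\ev_i$ is equivariant. No other property of $\Mbar$ enters the proof.

\section{A group action}\label{s:action}

The action of $G$ on $\Mbar$ moves all the marked points together. To move them independently, we add $r$ copies of $G$. Define $q\colon G^r\times\Mbar\to X^{r+1}$ by
\[
  q(g_1,\ldots,g_r,f)=\bigl(g_1\ev_1(f),\ldots,g_r\ev_r(f),\ \ev_{r+1}(f)\bigr).
\]
This map is equivariant for $G^{r+1}$, which acts transitively on the target, and on the source by
\[
  (h_1,\ldots,h_r,h)\cdot(g_1,\ldots,g_r,f)=(h_1g_1h^{-1},\ldots,h_rg_rh^{-1},\ h\cdot f).
\]
The diagonal copy of $T$ acts on $G^r$ by conjugation, as in \S\ref{s:setup}.

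\begin{lemma}\label{l:bundle}
The map $q$ is a Zariski-locally trivial bundle whose fiber is a variety. In particular, $q$ is flat, and the scheme-theoretic inverse image of any subvariety is a variety.
\end{lemma}

\begin{proof}
Let $F$ be the scheme-theoretic fiber over the base point of $X^{r+1}$; it is nonempty by transitivity. Cover $X^{r+1}$ by nonempty open sets $O$ on which $G^{r+1}\to X^{r+1}$ has a section $s$. Then $(x,z)\mapsto s(x)\cdot z$ is an isomorphism $O\times F\to q^{-1}O$ over $O$, with inverse $z\mapsto(q(z),\,s(q(z))^{-1}\cdot z)$. Since $q^{-1}O$ is open in the variety $G^r\times\Mbar$, it is reduced and irreducible, and hence so is $F$.
\end{proof}

\section{Incidence}\label{s:incidence}

Consider the closed $T$-stable subset
\[
  V=\bigl\{(u_1,\ldots,u_r,f)\ \big|\ u_i\ev_i(f)\in Y(v_i)\text{ for }i\leq r,\ \ \ev_{r+1}(f)\in X(w)\bigr\}
\]
of $U^r\times\Mbar$, and its image $D\subseteq U^r$, both with the reduced structure. The set $D$ is $T$-stable, and it is closed because $\Mbar$ is projective.

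As a $T$-variety, $U^r$ is a representation whose weights are positive roots, and every positive root is a sum of simple roots. So Theorem~\ref{t:main} is a consequence of Lemma~\ref{l:mdeg} and the following formula.

\begin{theorem}\label{t:formula}
Let $I=I^T_\dd(y(v_1)\cdots y(v_r)\cdot x(w))$. If $V$ is empty, then $I=0$. Otherwise $V$ and $D$ are varieties, and
\[
  I=m\,[D]^T\qquad\text{in } H_T^*(U^r)=H_T^*(\pt),
\]
where $m\geq0$ is the degree of $V\to D$.
\end{theorem}

\begin{proof}
Multiplication identifies $(B^-)^r\times U^r$, equivariantly for $T$, with an open neighborhood $N$ of the identity $e\in G^r$. Restrict $q$ to $N\times\Mbar$, and let $p$ be the first projection:
\[
  N\xleftarrow{\ p\ }N\times\Mbar\xrightarrow{\ q\ }X^{r+1}.
\]
Put $S=Y(v_1)\times\cdots\times Y(v_r)\times X(w)$, so $[S]^T=y(v_1)\times\cdots\times y(v_r)\times x(w)$. On $\{e\}\times\Mbar$ the map $q$ is $(\ev_1,\ldots,\ev_{r+1})$, so (a) gives
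\begin{equation}\label{e:restrict}
  I=\bigl(p_*q^*[S]^T\bigr)\big|_e.
\end{equation}

Since $Y(v_i)$ is $B^-$-stable, the condition $b_iu_i\ev_i(f)\in Y(v_i)$ does not depend on $b_i\in B^-$. Therefore, as subsets of $N\times\Mbar$,
\[
  q^{-1}S=(B^-)^r\times V.
\]
If $V$ is empty, then $I=0$ by \eqref{e:restrict}. If not, Lemma~\ref{l:bundle} shows that the scheme $q^{-1}S$ is a nonempty open part of a variety. Thus $V$ and $D$ are varieties, and $p$ maps $q^{-1}S$ onto $(B^-)^r\times D$ with degree $m$. By (b),
\[
  p_*q^*[S]^T=m\,[(B^-)^r\times D]^T.
\]
The right side is the pullback of $m\,[D]^T$ under the projection $N\to U^r$, which sends $e$ to the origin. Restricting to $e$ and using \eqref{e:restrict}, we obtain $I=m\,[D]^T$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Exchanging $B$ and $B^-$ shows likewise that $I^T_\dd(x(v_1)\cdots x(v_r)\cdot y(w))\in\NN[-\alpha_1,\ldots,-\alpha_n]$.

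\begin{remark}
For an example, take lines in $X=\PP^2$, with $r=3$ and $B\subset GL_3$ upper triangular. Let each $Y(v_i)$ be the point $[0:0:1]$, and let $X(w)$ be the line on which the last coordinate vanishes. Write $u_i^{-1}[0:0:1]=[a_i:b_i:1]$, so $T$ scales $a_i$ by $\alpha_1+\alpha_2$ and $b_i$ by $\alpha_2$. Then $D$ is the hypersurface where these three points are collinear,
\[
  (a_1-a_3)(b_2-b_3)-(a_2-a_3)(b_1-b_3)=0.
\]
A general collinear triple determines the stable map, so $m=1$. The invariant is the character by which $T$ scales this equation, namely $\alpha_1+2\alpha_2$.
\end{remark}

\begin{remark}
The $U$-stability of $X(w)$ gives a little more when $r\geq1$. For $u\in U$, the map $(u_1,\ldots,u_r,f)\mapsto(u_1u^{-1},\ldots,u_ru^{-1},u\cdot f)$ preserves $V$. So in the $T$-equivariant coordinates $(u_1u_r^{-1},\ldots,u_{r-1}u_r^{-1},u_r)$ on $U^r$, we have $D=D'\times U$ for some $D'\subseteq U^{r-1}$ with the same multidegree. By Lemma~\ref{l:mdeg} for $D'$, the invariant is a sum of monomials in the positive roots in which no root has exponent greater than $r-1$. In particular, the structure constants of equivariant quantum cohomology (the case $r=2$) are sums of products of distinct positive roots. For Grassmannians and $\dd=0$, this is visible in the puzzle rule of Knutson and Tao \cite{kt}.
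\end{remark}

\begin{thebibliography}{BCMP}

\bibitem[A]{anderson} D.~Anderson, \emph{Positivity in the cohomology of flag bundles (after Graham)}, arXiv:0711.0983.

\bibitem[AC]{ac} D.~Anderson and L.~Chen, \emph{Positivity of equivariant Gromov-Witten invariants}, arXiv:1110.5900.

\bibitem[AGM]{agm} D.~Anderson, S.~Griffeth, and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. \textbf{13} (2011), 57--84.

\bibitem[BCMP]{bcmp} A.~Buch, P.-E.~Chaput, L.~Mihalcea, and N.~Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem[EG]{eg} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[F]{fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{fp} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic Geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

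\bibitem[G]{graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem[J]{joseph} A.~Joseph, \emph{On the variety of a highest weight module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem[Ki]{kim} B.~Kim, \emph{On equivariant quantum cohomology}, Internat. Math. Res. Notices (1996), no.~17, 841--851.

\bibitem[Kl]{kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KT]{kt} A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. \textbf{119} (2003), 221--260.

\bibitem[M]{mihalcea} L.~Mihalcea, \emph{Positivity in equivariant quantum Schubert calculus}, Amer. J. Math. \textbf{128} (2006), 787--803.

\bibitem[MS]{ms} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

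\bibitem[S]{springer} T.~A.~Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[T]{thomsen} J.~F.~Thomsen, \emph{Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998), 367--376.

\bibitem[Y]{yang} L.~Yang, \emph{Positivity of Schubert structure constants in $QK_T(G/B)$}, arXiv:2612.24173.

\bibitem[Z+]{pm} M.~R.~Zeng, J.~Hasan, X.~Yang, E.~X.~Meng, and H.~Kvinge, \emph{PatternMiner: automated mathematical discovery through LLM-guided training and interpretation of small models}, arXiv:2611.33966.

\end{thebibliography}

\end{document}
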